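\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\nZ}{\overline{\mathcal{Z}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}
\title{On the moment problem for the stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The joint moments of the one-dimensional multiplicative stochastic heat equation are the input of the replica method for the KPZ equation. We show that, for every admissible initial measure, they fail to determine the law of the solution, even if all orders and all space-time points are used. For Dirac initial data we construct a random field with exactly these moments whose logarithm grows at a rate strictly larger than the KPZ value $-1/24$. A second such field has the correct rate but violates the Tracy--Widom limit theorem. On bounded time intervals the laws of both fields are equivalent to that of the solution. The proofs treat a forced equation as a generalized Ornstein--Uhlenbeck process and solve for its multiplicative noise.
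\end{abstract}

\section{Introduction}

The {\it multiplicative stochastic heat equation} is the equation
\begin{equation}\label{eq-she}
\partial_t Z=\tfrac12\partial_x^2Z+Z\dot W,\qquad t>0,\ x\in\RR,
\end{equation}
where $\dot W$ is space-time white noise. The field $\log Z$ is the Hopf--Cole solution of the KPZ equation. The {\it joint moments}
\begin{equation}\label{eq-moments}
E[Z(t_1,x_1)\cdots Z(t_n,x_n)],\qquad n\geq 1,\ t_j>0,\ x_j\in\RR,
\end{equation}
are governed by the delta Bose gas, see Kardar \cite{Ka} and Bertini and Cancrini \cite{BC}. The replica method tries to read off the distribution of $Z$ from them. For $Z(0,\cdot)=\delta_0$ it led Calabrese et al.\ \cite{CLR} and Dotsenko \cite{Do} to the limit theorem
\begin{equation}\label{eq-tw}
\frac{\log Z(t,0)+t/24}{(t/2)^{1/3}}\overset{d}{\to}\mathrm{TW}_{\rm GUE},\qquad t\to\infty,
\end{equation}
which was proved by other means in Amir et al.\ \cite{ACQ}.

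We ask whether the moments \eqref{eq-moments} determine the law of $Z$, or at least the asymptotics \eqref{eq-tw}. The $n$th moment of $Z(t,x)$ grows like $e^{cn^3}$, and for this reason the moment problem is commonly described as ill-posed (e.g.\ \cite{BCFV,Co}). For a random field, however, fast growth does not decide the question. The Green's function of \eqref{eq-she} has equally large moments, and yet they determine its law (Proposition \ref{prop-green}). Moreover, Tsai \cite{Ts} in two dimensions and Parekh \cite{Pa} for \eqref{eq-she} showed that a few moments characterize the solution flow among flows with independent increments. To our knowledge, no second field with the moments \eqref{eq-moments} has been constructed. The difference between the moment problem for a marginal and for a whole process was pointed out, in the context of diffusions, by Filipovi\'c and Larsson \cite[Section 4]{FL}.

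Our construction is related to the work of Behme and Lindner \cite{BL}. They study the generalized Ornstein--Uhlenbeck (GOU) process $dV_t=V_{t-}dU_t+dL_t$. For independent L\'evy processes $U$ and $L$, its generator multiplies $e^{iux}$ by the sum $\psi_U(ux)+\psi_L(u)$ of characteristic exponents. They solve the resulting identity for the characteristics of one driving process in terms of the other one and the stationary law. They also note that the drivers can no longer be identified once they may depend on each other. The following example shows a similar trade-off between the drivers for \eqref{eq-she}.

\begin{example}\label{ex-start}
Let $\rho\geq0$ be smooth with compact support in $(0,\infty)\times\RR$, let $\lambda\geq 0$, and consider the infinite-dimensional GOU equation
$$\partial_tV=\tfrac12\partial_x^2V+V(\dot W+g)+\lambda\rho .$$
Its generator multiplies the function $v\mapsto e^{i\langle v,h\rangle}$ by
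$$\tfrac i2\langle v,h''\rangle-\tfrac12\langle v^2,h^2\rangle+i\langle gv+\lambda\rho,h\rangle .$$
For $g=0$ the solution is $Z+\lambda H$. Here $H$, the integral of the Green's function against $\rho$, plays the role of the exponential functional. Thus every product of values of this solution is a polynomial in $\lambda$. Since the two drifts enter only through $gv+\lambda\rho$, we can solve for $g$: the field $Z+\lambda H$ also satisfies the unforced equation \eqref{eq-she}, with noise
$$\dot W+\frac{\lambda\rho}{Z+\lambda H}.$$
Write $m_\lambda$ for its law. There are weights $w_k$ with $\sum_{k\geq1}w_kQ(k^4)=Q(0)$ for every polynomial $Q$ (Lemma \ref{lem-weights}). Hence all joint moments of the signed measure $\nu=\sum_kw_km_{k^4}-m_0$ vanish.
\end{example}

If $\nu$ were non-zero with a bounded density with respect to $m_0$, then $m_0+\varepsilon\nu$ would be a second solution of the moment problem. The Girsanov densities of the $m_\lambda$ are unbounded, though, and they have to be truncated without destroying the polynomial dependence on $\lambda$. Further, one bounded density cannot change an almost sure growth rate. For this we need a perturbation in every unit box of a large region, and these perturbations must not interfere with each other.

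Both difficulties are resolved by a forcing that depends on the noise and keeps $H$ confined to a box. After collecting known facts in Section \ref{sec-background}, we construct this forcing in Section \ref{sec-relations} and show that the corresponding densities depend only on the data in the box and on the past. Section \ref{sec-indet} deduces that the moment problem is indeterminate for every admissible initial measure (Theorem \ref{thm-indet}). Section \ref{sec-long} contains the main result, Theorem \ref{thm-long}: the joint moments determine neither the constant $-1/24$ nor, given this constant, the limit theorem \eqref{eq-tw}. The Green's function is treated in Section \ref{sec-green}.

\section{Some background on the stochastic heat equation and notation}\label{sec-background}

Let $(\cF_t)$ be the augmented filtration of $W$. All $\sigma$-fields are completed. We write $p_t$ for the heat kernel, $p_tf$ for its convolution with $f$, $\langle f,h\rangle=\int fh\,dx$, and $\|\cdot\|_r$ for the norm of $L^r(P)$. For predictable fields $v$ and $\rho$ put
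$$p\star(vW+\rho)(t,x)=\int_0^t\!\!\int_\RR p_{t-s}(x-y)\big(v(s,y)W(ds,dy)+\rho(s,y)\,ds\,dy\big),$$
and similarly for other kernels. For these integrals, for Picard iteration with Lipschitz coefficients and for the usual moment and increment bounds we refer to \cite{Wa}. A {\it monomial} is a function $\psi(z)=z(t_1,x_1)\cdots z(t_n,x_n)$, $n\geq0$, on $C((0,\infty)\times\RR)$.

A non-zero positive measure $\mu$ is {\it admissible} if $J(t,x):=p_t\mu(x)$ is finite for all $t>0$ and $x\in\RR$. In this case \eqref{eq-she}, understood as $Z=J+p\star(ZW)$, has a continuous solution \cite{CD}. In any filtration for which $W$ is a white noise, it is the only predictable solution with $\|Z(t,x)\|_2\leq C_T(1+J(t,x))$ for $t\leq T$ and all $T$. This follows by iterating the estimate
$$\int p_{t-s}(x-y)^2(1+J(s,y))^2dy\leq\Big(\frac{t}{4\pi s(t-s)}\Big)^{1/2}(1+J(t,x))^2,$$
which is a case of Minkowski's inequality.

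The {\it Green's function} $\cZ(t,x|s,y)$ is the solution started from $\delta_y$ at time $s$. Let $\nZ(t,x|s,y)=\cZ(t,x|s,y)/p_{t-s}(x-y)$. We use the following known facts.

\begin{enumerate}
\item[(G1)] (\cite[Section 2]{AJRS}) The field $\cZ$ is jointly continuous and strictly positive for $s<t$, and $\cZ(t,\cdot|s,\cdot)$ is a function of the noise between times $s$ and $t$. Solutions are obtained by integrating $\cZ$ against their initial data; in particular $Z(t,x)=\int\cZ(t,x|s,y)Z(s,y)dy$. The field $\cZ$ is covariant under shifts of the noise, and the law of $\cZ(t,\cdot|s,\cdot)$ is invariant under exchanging the two space variables. The variable $\nZ(t,x|s,y)$ has mean one, and its law depends only on $t-s$.
\item[(G2)] The variable $\nZ(t,0|0,0)$ has finite moments of all real orders, and those of positive order are bounded for bounded $t$ (\cite{AJRS,MF}). By the tail bounds of \cite{CG1,CG2},
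$$\|\log\nZ(t,0|0,0)+t/24\|_r\leq C_rt^{1/3},\qquad t\geq1,\ r\geq 1.$$
\item[(G3)] Let $\beta$ be a two-sided standard Brownian motion independent of $W$, and let $v(t,x)=\int\cZ(t,x|0,y)e^{\beta(y)}dy$. Then $\log v(t,\cdot)-\log v(t,0)$ is again a two-sided standard Brownian motion \cite{BG}, and $\log v(t,0)$ has mean $-t/24$. Indeed, the mean is linear in $t$ by invariance, the variance is $O(t^{2/3})$ by \cite{BQS}, and $t^{-1}\log v(t,0)\to-1/24$ in probability by \cite{BCFV}.
\end{enumerate}

Finally, we need Girsanov's theorem (e.g.\ \cite[Thm.\ 10.14]{DZ}). If $g$ is predictable and $\iint g^2\leq K$ for a constant $K$, then $W+g$ is an $(\cF_t)$-white noise under the probability measure $D^{-1}P$, where
\begin{equation}\label{eq-girsanov}
D=\exp\Big(\iint g\,dW+\frac12\iint g^2\Big).
\end{equation}
Both $D$ and $D^{-1}$ have moments of all orders. If $g$ vanishes up to time $t_0$, then $E[D|\cF_{t_0}]\leq e^K$.

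\section{Relations between the forcing and the driving noise}\label{sec-relations}

Fix an admissible $\mu$ and a bounded box $B=(t_0,t_1]\times I$ of area $|B|$, where $t_0>0$ and $I=(x_0,x_1)$. Let
$$\chi(x)=\big((x-x_0)^+(x_1-x)^+\big)^3,$$
and fix a non-zero $\phi\in C_c^\infty(I)$ with $\phi\geq 0$. We first solve the equation with killing rate $1/\chi$. In the next lemma all convolutions start at time $t_0$.

\begin{lemma}\label{lem-confined}
There are a kernel $0\leq q_t(x,y)\leq p_t(x-y)$, vanishing for $y\notin\bar I$, and a continuous field $\tilde Y\geq0$ on $[t_0,t_1]\times\RR$, with bounded moments of every order, such that $Y:=\chi^{10}\tilde Y$ satisfies
\begin{align}
Y&=q_{t-t_0}\phi+q\star(YW),\label{eq-Yq}\\
Y&=p_{t-t_0}\phi+p\star(YW-\chi^9\tilde Y).\label{eq-Yp}
\end{align}
The field $Y$ is adapted to the noise in $B$, and $E\int Y(t_1,x)dx>0$.
\end{lemma}

\begin{proof}
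Let $V_n=(\chi+1/n)^{-1}$, and let $q^n$ be the Feynman--Kac kernel of $\frac12\partial_x^2-V_n$. These kernels decrease to a kernel $q$, which is positive on $I\times I$ and vanishes for $y\notin\bar I$. Let $Y$ solve \eqref{eq-Yq}, and let $Y_n$ solve the same equation with $q^n$ in place of $q$. The last sentence of the lemma is then clear.

Since $q^n\leq p$, the moments of $Y_n$ are bounded uniformly in $n$, $t$ and $x$. The chaos kernels of $Y_n(t,x)$ decrease to those of $Y(t,x)$. So $Y_n(t,x)\to Y(t,x)$ in $L^2$, and hence in every $L^r$. By Duhamel's formula,
\begin{equation}\label{eq-Yn}
Y_n=p_{t-t_0}\phi+p\star(Y_nW-V_nY_n).
\end{equation}
Thus $e^{n(t-t_0)}Y_n$ solves \eqref{eq-she} with the noise shifted by the bounded, compactly supported function $n-V_n$. Girsanov's theorem and (G1) give $Y_n\geq0$.

Let $m\geq 2$ and $u=V_n^{-m}$. From $|\chi'|\leq C\chi^{2/3}$ and $|\chi''|\leq C\chi^{1/3}$ we obtain
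$$\tfrac12u''-V_nu\leq(C_mV_n^{2/3}-V_n)u\leq C_m'u,$$
with constants independent of $n$. As $\phi$ is bounded by a multiple of $\chi^m\leq u$, it follows that $EY_n=q^n_{t-t_0}\phi\leq C_m''V_n^{-m}$. Together with $EY_n^r\leq(EY_n)^{1/2}(EY_n^{2r-1})^{1/2}$ this yields
$$\|Y_n(t,x)\|_r\leq C_{r,m}(\chi(x)+1/n)^m\qquad\mbox{for all } r,m\geq 1.$$
In particular $Y$ vanishes off $I$. Put $\tilde Y=\chi^{-10}Y$ on $I$ and $\tilde Y=0$ elsewhere. Then $\|\tilde Y(t,x)\|_r\leq C_r\chi(x)$, and $V_nY_n\to\chi^9\tilde Y$ boundedly in $L^r$. Hence \eqref{eq-Yp} follows from \eqref{eq-Yn}.

It remains to find a continuous version of $\tilde Y$. Consider two points at distance $d\leq1$. By \eqref{eq-Yp}, the increment of $Y$ between them has $L^r$-norm at most $Cd^{1/4}$. If $\chi>d^{1/80}$ at both points, the increment of $\tilde Y$ therefore has norm at most $Cd^{1/8}$. Otherwise both values of $\tilde Y$ have norm at most $Cd^{1/80}$. Since $r$ is arbitrary, Kolmogorov's criterion applies.
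\end{proof}

Let $M>0$ be an $\cF_{t_0}$-measurable random variable with moments of all orders. We define
$$H(t,x)=\begin{cases}0,&t\leq t_0,\\ M(t-t_0)^{20}Y(t,x),&t_0<t\leq t_1,\\ \int\cZ(t,x|t_1,y)H(t_1,y)dy,&t>t_1.\end{cases}$$
Put $U=20/(t-t_0)-1/\chi(x)$ on $B$ and $U=0$ elsewhere. The fields $H$ and $UH$ have bounded moments on bounded time intervals. By \eqref{eq-Yp}, the product rule and (G1),
\begin{equation}\label{eq-H}
H=p\star(HW+UH).
\end{equation}
So $H$ is a continuous, non-negative solution of the equation with forcing $UH$, and up to time $t_1$ it vanishes outside $B$. The size of the forcing is measured by
\begin{equation}\label{eq-N}
N:=|U|(H/Z)^{1/10}=\big|20(t-t_0)\chi-(t-t_0)^2\big|\,(M\tilde Y/Z)^{1/10}.
\end{equation}
This field extends continuously to $\bar B$ and vanishes at time $t_0$.

Let $\cA$ be generated by $\cF_{t_0}$ and the restrictions of $Z$ and $W$ to $B$. Let $\cO$ be generated by the noise outside $B$ and the restriction of $Z$ to $\{t\leq t_1\}\setminus B$.

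\begin{theorem}\label{thm-local}
For every $A\geq1$ there are an event $G\in\cA$ and $\cA$-measurable random variables $f_k$, $k\geq1$, with
\begin{align}
P(G^c|\cF_{t_0})&\leq P\big(\max\nolimits_{\bar B}N\geq A\,\big|\,\cF_{t_0}\big)+2/A,\label{eq-G}\\
0\leq f_k&\leq K_k:=Ak^2\exp(A^2|B|k^{4/5}),\label{eq-fk}
\end{align}
such that for all $\cO$-measurable $\zeta\geq0$ and all Borel functions $\psi\geq0$
\begin{equation}\label{eq-local}
E[\one_G\,\zeta\,\psi(Z+k^4H)]=E[f_k\,\zeta\,\psi(Z)].
\end{equation}
\end{theorem}

\begin{proof}
(i) We first solve for the noise. Let $\Omega_A=\{\max_{\bar B}N<A\}$ and
$$\tau=\inf\{t\geq t_0:\max\nolimits_xN(t,x)\geq A\}\wedge t_1,\qquad g_k=\one_{\{t\leq\tau\}}\frac{k^4UH}{Z+k^4H}.$$
Since $r/(1+r)\leq r^{1/10}$ for $r\geq0$, we have $|g_k|\leq Ak^{2/5}\one_B$. Let $D_k$ be given by \eqref{eq-girsanov} with $g=g_k$, and put $Q_k=D_k^{-1}P$ and $W_k=W+g_k$.

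Let $H^\tau$ solve $H^\tau=p\star(H^\tau W+\one_{\{t\leq\tau\}}UH)$. By \eqref{eq-H}, the difference $H-H^\tau$ is the sum of the Picard series with source $\one_{\{t>\tau\}}UH$. The local property of stochastic integrals shows that at time $t$ each term vanishes almost surely on $\{t\leq\tau\}\cup\Omega_A$. Thus $Z_k:=Z+k^4H^\tau$ equals $Z+k^4H$ up to time $\tau$, and at all times on $\Omega_A$. Consequently
$$Z_k=J+p\star(Z_kW+g_kZ_k)=J+p\star(Z_kW_k).$$
By (G2) and the Cauchy--Schwarz inequality, $Z_k$ belongs under $Q_k$ to the uniqueness class of Section \ref{sec-background}. So the law of $(Z_k,W_k)$ under $Q_k$ is that of $(Z,W)$ under $P$.

(ii) Let $G=\Omega_A\cap\{D_k\leq K_k\mbox{ for all }k\geq1\}$. The fields $N$ and $g_k$ are adapted to $\cF_{t_0}$ and the data $(Z,W)$ in $B$. Hence $D_k$ and $G$ are $\cA$-measurable. As $E[D_k|\cF_{t_0}]\leq K_k/(Ak^2)$, Markov's inequality gives \eqref{eq-G}.

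(iii) We now invert the transformation inside $B$. Let $\cA_k$ be generated by $\cF_{t_0}$ and the restrictions of $Z_k$ and $W_k$ to $B$. We claim that $\one_GD_k$ is $\cA_k$-measurable.

Put $a=k^4M(t-t_0)^{20}U/Z_k$ and $\Gamma(t,x,y)=y\,[a(t,x)y]$, where $[\,\cdot\,]$ denotes truncation to the interval $[-Ak^{2/5},Ak^{2/5}]$. The function $\Gamma$ is Lipschitz in $y$ with constant $2Ak^{2/5}$. Under $Q_k$ we can therefore solve
\begin{equation}\label{eq-inverse}
\hat Y=q_{t-t_0}\phi+q\star\big(\hat YW_k-\Gamma(\hat Y)\big)
\end{equation}
on $[t_0,t_1]$ by Picard iteration. Since $q_t(x,\cdot)$ is supported by $\bar I$, every iterate is $\cA_k$-measurable, and so is $\hat Y$.

Up to time $\tau$ we have $g_k=aY=[aY]$. Hence, by \eqref{eq-Yq}, $Y$ satisfies \eqref{eq-inverse} up to time $\tau$. It follows that the bounded function
$$e(t)=\sup_xE_{Q_k}\big[\one_{\{t\leq\tau\}}(Y-\hat Y)^2(t,x)\big]$$
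obeys $e(t)\leq C\int_{t_0}^t(t-s)^{-1/2}e(s)ds$, so it vanishes.

Let $\hat H=M(t-t_0)^{20}\hat Y$ and $\hat N=|U|\,|\hat H/(Z_k-k^4\hat H)|^{1/10}$, with value $\infty$ where the denominator is zero. Almost surely, $\hat N=N$ at all rational points of $B$ with $t\leq\tau$. On $\Omega_A$ these are all rational points of $B$. Off $\Omega_A$, the supremum of $N$ over these points is at least $A$, because $N$ is continuous and $\tau>t_0$. So, up to a null set, $\Omega_A$ is the event that the supremum of $\hat N$ over the rational points of $B$ is less than $A$. Thus $\Omega_A\in\cA_k$. On $\Omega_A$ we have
$$Z=Z_k-k^4\hat H\quad\mbox{and}\quad W=W_k-[a\hat Y]\qquad\mbox{in }B.$$
Therefore every $\cA$-measurable random variable that vanishes off $\Omega_A$ is $\cA_k$-measurable. This proves the claim.

(iv) By (iii), $\one_GD_k$ is almost surely a Borel function, with values in $[0,K_k]$, of the noise before $t_0$ and of $(Z_k,W_k)|_B$. Let $f_k$ be the same function of the noise before $t_0$ and of $(Z,W)|_B$. Write $\zeta=\zeta_0(Z,W)$, where $\zeta_0$ is a Borel function of the data that generate $\cO$. On $G$ these data are the same for $(Z_k,W_k)$ and $(Z,W)$. Hence the left hand side of \eqref{eq-local} equals $E_{Q_k}[\one_GD_k\zeta_0(Z_k,W_k)\psi(Z_k)]$, and by (i) this is the right hand side.
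\end{proof}

\section{Indeterminacy}\label{sec-indet}

The first consequence of Theorem \ref{thm-local} is that the law of $Z$ can be changed, by acting in an arbitrarily small box, without changing any moment.

\begin{theorem}\label{thm-indet}
Let $\mu$ be admissible and let $B$ be a box as in Section \ref{sec-relations}. There is a probability measure $P'$ with $\frac12\leq dP'/dP\leq\frac32$ such that
\begin{enumerate}
\item[(i)] all joint moments of $Z$ are the same under $P'$ and $P$,
\item[(ii)] the restriction of $Z$ to $\{t\leq t_1\}\setminus B$ has the same law under $P'$ and $P$,
\item[(iii)] $E'\log Z(t,x)>E\log Z(t,x)$ for all $t>t_1$ and $x\in\RR$.
\end{enumerate}
In particular, the joint moments determine neither the law of $Z$ nor the law of any single $Z(t,x)$.
\end{theorem}

The proof uses the weights
$$w_k=(-1)^{k+1}\frac{4\pi k}{\sinh\pi k},\qquad k\geq1.$$
The first part of the next lemma is a classical summation formula of Cauchy. The use of signed measures with vanishing moments goes back to Stieltjes \cite{St}.

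\begin{lemma}\label{lem-weights}
For every polynomial $Q$ we have $\sum_kw_kQ(k^4)=Q(0)$. For $r>0$,
\begin{equation}\label{eq-theta}
\sum_{k\geq1}w_k\frac{k^4r}{1+k^4r}=\prod_{k\geq1}\frac{k^4r}{1+k^4r}>0 .
\end{equation}
Consequently $\Theta(r):=\sum_kw_k\log(1+k^4r)$ is strictly increasing, with $\Theta(0)=0$.
\end{lemma}

\begin{proof}
The entire function $S(z)=\prod_k(1+z/k^4)$ satisfies $S(-y^4)=\sin(\pi y)\sinh(\pi y)/(\pi y)^2$. Hence $1/S'(-k^4)=k^4w_k$. On the circles $|z|=(n+\frac12)^4$ we have $|S(z)|\geq|S(-|z|)|\to\infty$. The residue theorem gives
$$\frac1{S(z)}=\sum_{k\geq1}w_k\frac{k^4}{k^4+z}.$$
The choice $z=1/r$ yields \eqref{eq-theta}, and $z=0$ yields $\sum_kw_k=1$. As $z\to+\infty$, the left hand side decays faster than every power. So all coefficients in the asymptotic expansion of the right hand side vanish, that is, $\sum_kw_kk^{4n}=0$ for $n\geq1$. Finally, $r\Theta'(r)$ is the sum in \eqref{eq-theta}.
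\end{proof}

Call $\ell(z)=\int z(t,x)\,m(dx)$ a {\it positive functional} if $t>0$, $m$ is a positive measure and $0<E\ell(Z)<\infty$. Then $\ell(Z)/E\ell(Z)$ is an average of the variables $\nZ(t,x|0,y)$. By (G2) and Jensen's inequality, $1/\ell(Z)$ and $\log\ell(Z)$ are integrable.

\begin{corollary}\label{cor-F}
In the setting of Theorem \ref{thm-local}, the random variable $F=\sum_kw_kf_k-\one_G$ is $\cA$-measurable, and it is bounded by a constant depending only on $A$ and $|B|$. For every bounded $\cO$-measurable $\zeta\geq0$, every monomial $\psi$, every positive functional $\ell$ and every $a\geq0$,
\begin{align}
E[F\zeta\,\psi(Z)]&=0,\label{eq-F1}\\
E[F\zeta\,(a+\ell(Z))^{-1}]&\leq0,\label{eq-F2}\\
E[F\zeta\log\ell(Z)]&=E\big[\one_G\,\zeta\,\Theta\big(\ell(H)/\ell(Z)\big)\big].\label{eq-F3}
\end{align}
\end{corollary}

\begin{proof}
By \eqref{eq-fk}, $\sum_k|w_k|K_k<\infty$. So $F$ is bounded, and for any Borel $\psi$ with $\psi(Z)\in L^1$ we may sum \eqref{eq-local} to obtain
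$$E[F\zeta\psi(Z)]=E\Big[\one_G\,\zeta\Big(\sum_kw_k\psi(Z+k^4H)-\psi(Z)\Big)\Big].$$
The three claims follow by applying the three assertions of Lemma \ref{lem-weights} to the inner bracket. For \eqref{eq-F2} take $r=\ell(H)/(a+\ell(Z))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-indet}]
Take $M=1$. By Lemma \ref{lem-confined} and \eqref{eq-G}, the event $G\cap\{Y(t_1,\cdot)\not\equiv0\}$ has positive probability for large $A$. On this event, $H(t,x)>0$ for all $t>t_1$ and $x\in\RR$. Let $P'=(1+\varepsilon F)P$ with $\varepsilon>0$ so small that $\varepsilon|F|\leq\frac12$. Equation \eqref{eq-F1} shows that $P'$ is a probability measure. It gives (i) for $\zeta=1$ and (ii) for $\psi=1$. Assertion (iii) follows from \eqref{eq-F3}.
\end{proof}

\begin{remark}
For a lognormal field sampled at finitely many points, Carron and Neyrinck \cite{CN} give explicit laws with the same joint moments. Their construction involves the inverse covariance matrix of the chosen points. In Theorem \ref{thm-indet} one law works for all space-time points at once. Being equivalent to the true law, it also shares all almost sure properties of the solution.
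\end{remark}

\section{Long time behaviour}\label{sec-long}

From now on $\mu=\delta_0$. We apply Corollary \ref{cor-F} in many boxes.

\begin{theorem}\label{thm-long}
For every $\alpha\in(\frac12,1]$ there are $c>0$ and a continuous, strictly positive random field $Z'$ with the following properties.
\begin{enumerate}
\item[(i)] $Z'$ has the same joint moments as $Z$.
\item[(ii)] For every $T<\infty$, the laws of $Z'$ and $Z$ on $(0,T]\times\RR$ are equivalent.
\item[(iii)] For every $x\in\RR$ and $r>0$, as $t\to\infty$,
\begin{align}
P\big(\log Z'(t,x)+t/24\leq c\,t^{\alpha/(2-\alpha)}\big)&=O(t^{-r}),\label{eq-lower}\\
E\big|\log Z'(t,x)+t/24\big|&=O(t^\alpha).\label{eq-upper}
\end{align}
\end{enumerate}
In particular, for $\alpha=1$ we have, along the integers,
$$\liminf_{n\to\infty}\frac1n\log Z'(n,0)\geq-\frac1{24}+c\quad\mbox{a.s.}$$
For $\alpha<1$ we have $t^{-1}\log Z'(t,0)\to-1/24$ in $L^1$, but $t^{-1/3}(\log Z'(t,0)+t/24)\to+\infty$ in probability.
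\end{theorem}

We prepare the proof with two lemmas. Let $\cM$ be the set of functions $f\geq0$ with $0<\int e^{a|y|}f(y)dy<\infty$ for all $a$. Almost surely $Z(t):=Z(t,\cdot)\in\cM$. Let $\mathbf P$ and $\mathbf E$ refer to the Brownian motion $\beta$ of (G3), and define
$$\Phi(f)=\mathbf E\log\langle f,e^\beta\rangle,\qquad f\in\cM .$$
Jensen's inequality gives $\log\int f\leq\Phi(f)\leq\log\int e^{|y|/2}f(y)dy$. Since $\beta$ is centered with stationary increments, $\Phi$ is translation invariant. Another application of Jensen's inequality therefore shows
\begin{equation}\label{eq-heat}
\Phi(p_tf)\geq\Phi(f).
\end{equation}
Let $Z^f$ be the solution started from $f$. By the symmetry in (G1), $\langle Z^f(t),e^\beta\rangle$ has the same law as $\langle f,v(t,\cdot)\rangle$. So (G3) implies
\begin{equation}\label{eq-drift}
E\Phi(Z^f(t))=\Phi(f)-t/24 .
\end{equation}

We work with time steps of length $3$. For $f\in\cM$ and a continuous function $b>0$ of at most exponential growth, put
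$$\Pi_{f,b}(dy,dx)=\frac{f(y)p_3(x-y)b(x)}{\langle p_3f,b\rangle}\,dy\,dx .$$
Let $I_i=(2i-1,2i+1)$ for $i\in\mathbb Z$. The first lemma says that for $b=e^\beta$ this probability measure is localized with positive probability, uniformly in $f$.

\begin{lemma}\label{lem-localized}
There are $R,\delta>0$ such that for all $f\in\cM$
$$\mathbf P\Big(\max_i\Pi_{f,e^\beta}\big(y\in I_i,\ |x-y|\leq R\big)\geq\delta\Big)\geq\delta .$$
\end{lemma}

\begin{proof}
Write $\Pi=\Pi_{f,e^\beta}$ and
$$X=\frac{\langle Z^f(3),e^\beta\rangle}{\langle p_3f,e^\beta\rangle}=\int\nZ(3,x|0,y)\,\Pi(dy,dx),\qquad \Delta=-E\log X .$$
Here $E$ and $\Var$ act on the noise only. Let $C_0\geq1$ bound $E\nZ(3,0|0,0)^{\pm2}$. Then $EX=1$ and $EX^{\pm2}\leq C_0$, so that
\begin{equation}\label{eq-Delta}
0\leq\Delta\leq E\big[(1-X)/X\big]\leq(C_0\Var X)^{1/2}\leq C_0 .
\end{equation}
By \eqref{eq-drift} and \eqref{eq-heat},
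\begin{equation}\label{eq-meanDelta}
\mathbf E\Delta=\Phi(p_3f)-\Phi(f)+\tfrac18\geq\tfrac18 .
\end{equation}
Hence $\mathbf P(\Delta\geq\frac1{16})\geq2\delta_0$, where $\delta_0=1/(32C_0)$.

Applying \eqref{eq-Delta} and \eqref{eq-meanDelta} to $p_3f$ gives $\Phi(p_6f)-\Phi(p_3f)\leq C_0$. Therefore the random variable
$$\varrho=\int e^{(x-y)^2/12}\,\Pi(dy,dx)=\sqrt2\,\frac{\langle p_6f,e^\beta\rangle}{\langle p_3f,e^\beta\rangle}\geq1$$
satisfies $\mathbf E\log\varrho\leq C_0+1$. So with $\mathbf P$-probability at least $\delta_0$ we have both
$$\Var X\geq v_0:=1/(256C_0)\quad\mbox{and}\quad\log\varrho\leq(C_0+1)/\delta_0.$$
The second bound provides a constant $R$, independent of $f$, such that $2C_0\Pi(|x-y|>R)\leq v_0/3$ on this event.

By (G1) and (G2), the set $\{\nZ(3,z|0,0):|z|\leq R\}$ is compact in $L^2$. As white noise is mixing under spatial shifts, there is $R'$ such that the covariance of $\nZ(3,x|0,y)$ and $\nZ(3,x'|0,y')$ is at most $v_0/3$ whenever $|x-y|\leq R$, $|x'-y'|\leq R$ and $|y-y'|>R'$. In all cases this covariance is at most $C_0$. Integrating it against $\Pi\otimes\Pi$, we obtain on the above event
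$$v_0\leq\Var X\leq\frac{2v_0}3+C_0(R'+2)\max_i\Pi\big(y\in I_i,\ |x-y|\leq R\big).$$
This proves the lemma.
\end{proof}

The second lemma improves on \eqref{eq-drift} by a fixed amount in one time step. Let $\cG_n\supset\cF_{3n}$ be generated by the noise outside the time interval $(3n,3n+3]$.

\begin{lemma}\label{lem-step}
There is $c_0>0$ with the following property. For every $n\geq1$ there is an $\cF_{3n+2}$-measurable $\Lambda_n>0$ such that, for all monomials $\psi$, positive functionals $\ell$ and $a\geq0$,
\begin{align}
E[\Lambda_n\psi(Z)|\cG_n]&=E[\psi(Z)|\cG_n],\label{eq-L1}\\
E[\Lambda_n(a+\ell(Z))^{-1}|\cG_n]&\leq E[(a+\ell(Z))^{-1}|\cG_n],\label{eq-L2}\\
E[\Lambda_n\Phi(Z(3n+3))|\cF_{3n}]&\geq\Phi(Z(3n))-\tfrac18+c_0.\label{eq-L3}
\end{align}
Moreover, $E[\Lambda_n|\cF_{3n+1}]=1$.
\end{lemma}

\begin{proof}
(i) Put $f=Z(3n)$. We apply Section \ref{sec-relations} to the boxes $B_i=(3n+1,3n+2]\times I_i$, using translates of one function $\phi$ and the amplitudes $M_i=\int_{I_i}f$. The resulting objects carry the index $i$. On $\bar B_i$,
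$$Z/M_i\geq\min\{\cZ(t,x|3n,y):(t,x)\in\bar B_i,\ y\in\bar I_i\}>0.$$
So by \eqref{eq-N}, $\max N_i$ is bounded by a finite random variable which is independent of $\cF_{3n}$ and whose law does not depend on $n$ or $i$. The field $Y_i$ is also independent of $\cF_{3n}$, and up to translation its law does not depend on $n$ or $i$.

Choose $\kappa>0$ with $P(\int Y_i(3n+2,x)dx\geq\kappa)\geq2\kappa$. By \eqref{eq-G} we can then fix $A$, independent of $n$ and $i$, such that
\begin{equation}\label{eq-kappa}
P(G_i^*|\cF_{3n})\geq\kappa,\qquad\mbox{where } G_i^*=G_i\cap\Big\{\int Y_i(3n+2,x)dx\geq\kappa\Big\}\in\cA_i .
\end{equation}
Fix $\varepsilon>0$, again independent of $n$ and $i$, with $\varepsilon|F_i|\leq\frac12$.

(ii) For finite $S\subset\mathbb Z$ let $\Lambda^S=\prod_{i\in S}(1+\varepsilon F_i)>0$. For $j\neq i$ we have $\cA_j\vee\cG_n\subset\cO_i$. Hence, when Corollary \ref{cor-F} is applied to one factor, all other factors can be included in $\zeta$. Removing the factors one at a time, we obtain \eqref{eq-L1} and \eqref{eq-L2} for $\Lambda^S$. In the same way,
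\begin{equation}\label{eq-agree}
\Lambda^SP=P\quad\mbox{on }\cA_i\vee\cG_n\vee\sigma(W|_{\{t>3n+2\}}),\qquad i\notin S .
\end{equation}
In particular $E[\Lambda^S|\cF_{3n+1}]=1$.

(iii) Let $b>0$ be deterministic, continuous and of at most exponential growth. Put $\ell(z)=\langle z(3n+3),b\rangle$ and $X=\ell(Z)/\langle p_3f,b\rangle$. For $i\notin S$, \eqref{eq-F3} gives
\begin{equation}\label{eq-increment}
E\big[(\Lambda^{S\cup\{i\}}-\Lambda^S)\log\ell(Z)\,\big|\,\cF_{3n}\big]
=\varepsilon E\big[\Lambda^S\one_{G_i}\Theta\big(\ell(H_i)/\ell(Z)\big)\,\big|\,\cF_{3n}\big]\geq0 .
\end{equation}
We bound this from below on the $\cF_{3n}$-measurable event $\{\Pi_{f,b}(y\in I_i,|x-y|\leq R)\geq\delta\}$. Since $p_3\leq1$, on this event
$$M_i\int_{|x-2i|\leq R+1}b(x)dx\geq\delta\langle p_3f,b\rangle .$$
Let $\eta>0$ be a median of
$$\underline{\cZ}=\min\{\cZ(3n+3,x|3n+2,y):y\in\bar I_i,\ |x-2i|\leq R+1\}.$$
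It can be chosen independently of $n$ and $i$. On $G_i^*\cap\{\underline{\cZ}\geq\eta\}$ the definition of $H_i$ yields $\ell(H_i)\geq\kappa\eta\delta\langle p_3f,b\rangle$. By \eqref{eq-kappa}, \eqref{eq-agree} and independence, this event has conditional probability at least $\kappa/2$ under $\Lambda^SP$.

By \eqref{eq-L1} for $\Lambda^S$, the conditional mean of $X$ under $\Lambda^SP$ is one. So $\{X>4/\kappa\}$ has conditional probability at most $\kappa/4$. It follows that \eqref{eq-increment} is at least
$$\gamma:=\frac{\varepsilon\kappa}4\,\Theta(\kappa^2\eta\delta/4)>0 .$$

(iv) Now take $b=e^\beta$. Add the increments \eqref{eq-increment}, all of which are non-negative, and integrate with respect to $\mathbf P$. By (iii), Lemma \ref{lem-localized} and monotone convergence,
$$E\big[(\Lambda^{\{-j,\ldots,j\}}-1)\Phi(Z(3n+3))\,\big|\,\cF_{3n}\big]$$
increases, as $j\to\infty$, to a limit which is at least $\gamma\delta$. Let $j_n$ be the first $j$ for which it is at least $c_0:=\gamma\delta/2$, and put $\Lambda_n=\Lambda^{\{-j_n,\ldots,j_n\}}$. Since $j_n$ is finite and $\cF_{3n}$-measurable, the conditional statements of (ii) carry over to $\Lambda_n$. Inequality \eqref{eq-L3} follows from \eqref{eq-drift}.
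\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-long}]
Call $n$ {\it active} if $n=\lfloor j^{1/\alpha}\rfloor$ for some integer $j\geq1$. There are $n^\alpha+O(1)$ active integers up to $n$. Let $L_n$ be the product of the $\Lambda_l$ over all active $l\leq n$. The probability measures $L_nP$ on $\cF_{3n+3}$ are consistent, and we write $P'$ for all of them. By Kolmogorov's extension theorem, the corresponding laws of $Z$ are the restrictions of one law on $C((0,\infty)\times\RR)$. Let $Z'$ have this law.

Since $L_n>0$, assertion (ii) holds and $Z'$ is strictly positive. Assertion (i) follows by removing the factors of $L_n$ with \eqref{eq-L1}, starting from the last one. In the same way \eqref{eq-L2} shows that, for $a>0$ and $n\geq0$,
\begin{equation}\label{eq-order}
E'\big[(a+Z(t,x))^{-1}\,\big|\,\cF_{3n}\big]\leq E\big[(a+Z(t,x))^{-1}\,\big|\,\cF_{3n}\big].
\end{equation}

We turn to \eqref{eq-lower}. Call a quantity {\it negligible} if it decays faster than every power of the time parameter. Let
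$$\xi_l=\Phi(Z(3l+3))-\Phi(p_3Z(3l))=\mathbf E\log X_l,\qquad X_l=\frac{\langle Z(3l+3),e^\beta\rangle}{\langle p_3Z(3l),e^\beta\rangle}.$$
By Jensen's inequality, \eqref{eq-L1} and \eqref{eq-L2}, we have $E'[e^{\xi_l}|\cF_{3l}]\leq1$ and $E'[e^{-\xi_l}|\cF_{3l}]\leq C_0$. So the martingale differences $d_l=\xi_l-E'[\xi_l|\cF_{3l}]$ have bounded moments of every order. For $T=3n$, \eqref{eq-drift} and \eqref{eq-L3} give
$$\Phi(Z(T))\geq\Phi(Z(3))-\frac T{24}+c_0n^\alpha-C+\sum_{l=1}^{n-1}d_l .$$
The first term on the right has moments of all orders. By Burkholder's inequality the last one is $O(\sqrt n)$ in every $L^r(P')$. As $\alpha>\frac12$, outside an event of negligible $P'$-probability
\begin{equation}\label{eq-Phi}
\Phi(Z(T))\geq-T/24+c_1T^\alpha,\qquad c_1:=c_0/6 .
\end{equation}

Since $\mathbf E\sup_y(\beta(y)-|y|/\sqrt T)\leq\sqrt T$, we have
$$\Phi(Z(T))\leq\sqrt T+\log\int e^{|y|/\sqrt T}Z(T,y)dy .$$
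By (i), $E'Z(T,y)=p_T(y)$. So the part of this integral over $|y|>T$ has mean $O(e^{-T/3})$, and it exceeds $e^{-T/6}$ only with negligible probability. Together with \eqref{eq-Phi} this shows that the event
$$\Omega_T=\Big\{\int_{-T}^TZ(T,y)dy\geq\exp(-T/24+c_1T^\alpha/2)\Big\}\in\cF_T$$
fails with negligible $P'$-probability.

Given a large $t$, let $T$ be the largest multiple of $3$ with $(1+4/c_1)T^{2-\alpha}\leq t$. Then $T^2/(2(t-T))\leq c_1T^\alpha/8$, and $T^\alpha$ is of order $t^{\alpha/(2-\alpha)}$. Hence on $\Omega_T$
$$\log\big(p_{t-T}Z(T)\big)(x)\geq-T/24+c_1T^\alpha/4 .$$
The quotient $Z(t,x)/(p_{t-T}Z(T))(x)$ is an average of the variables $\nZ(t,x|T,y)$ with $\cF_T$-measurable weights. By Jensen's inequality, Minkowski's inequality and (G2), on $\Omega_T$ we therefore have
$$\log Z(t,x)\geq-t/24+c_1T^\alpha/4-\Xi,\qquad E[|\Xi|^r|\cF_T]\leq C_rt^{r/3}.$$
Put $a=\exp(-t/24+c_1T^\alpha/16)$. By \eqref{eq-order}, on $\Omega_T$,
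\begin{align*}
P'(Z(t,x)\leq a\,|\,\cF_T)&\leq2E\Big[\frac a{a+Z(t,x)}\,\Big|\,\cF_T\Big]\\
&\leq2P(\Xi>c_1T^\alpha/8\,|\,\cF_T)+2e^{-c_1T^\alpha/16}.
\end{align*}
This is negligible because $\alpha/(2-\alpha)>\frac13$, and \eqref{eq-lower} follows.

For \eqref{eq-upper} we estimate the effect of one factor $\Lambda_n$ on the mean of $\log Z(t,x)$. It has no effect if $t\leq3n+1$. Otherwise let $X=Z(t,x)/E[Z(t,x)|\cG_n]$. Given $\cG_n$, this is an average of normalized Green's functions over a time span in $[1,3]$. So $E[\log X|\cG_n]\geq-C$ by (G2) and Jensen's inequality. On the other hand, \eqref{eq-L1} gives $E[\Lambda_n|\cG_n]=E[\Lambda_nX|\cG_n]=1$, and thus $E[\Lambda_n\log X|\cG_n]\leq0$. Each active step therefore raises the mean of $\log Z(t,x)$ by at most $C$, whence
$$E'\log Z(t,x)\leq-t/24+O(t^\alpha).$$
Integrating \eqref{eq-order} for $n=0$ over $0<a<e^{-t/24}$ and using (G2), we also get
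$$E'\big(\log Z(t,x)+t/24\big)^-\leq E'\log\Big(1+\frac{e^{-t/24}}{Z(t,x)}\Big)\leq E\log\Big(1+\frac{e^{-t/24}}{Z(t,x)}\Big)=O(t^{1/3}).$$
These two bounds prove \eqref{eq-upper}. The last assertions of the theorem follow from (iii), with the Borel--Cantelli lemma in the case $\alpha=1$.
\end{proof}

\begin{remark}
Das and Tsai \cite{DT} show that $t^{-1}\log EZ(t,0)^r\to(r^3-r)/24$ for all real $r>0$. The replica method obtains $-1/24$ as the slope at zero of this polynomial, knowing it only at the integers. For $\alpha=1$ the field $Z'$ has the same exponents at the integers, but by \eqref{eq-lower} the formula fails for $Z'$ when $r>0$ is small. We do not know whether $t^{-1}\log Z'(t,0)$ converges in this case, or how large $c$ can be. The first moment forces $c\leq1/24$.
\end{remark}

\section{The Green's function}\label{sec-green}

The preceding results concern the solution from one initial condition. If all starting times and points are observed, the noise is a limit of linear expressions in the data, and the answer changes. The next statement is close to the characterizations in \cite{Pa,Ts}. It uses all moments but assumes no flow or independence property.

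\begin{proposition}\label{prop-green}
Every family of random variables with the same joint moments as $(\cZ(t,x|s,y))_{0\leq s<t,\ x,y\in\RR}$ has the same finite-dimensional distributions as this family.
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of random variables which, for every $r<\infty$, are $L^r$-limits of polynomials in values of $\cZ$. By H\"older's inequality $\mathcal P$ is an algebra. Put $Z_s(u,z)=\int\cZ(u,z|s,y)dy$. For $h\in C_c^\infty(\RR)$ and a partition $(s_j)$ of $[s,t]$, the algebra $\mathcal P$ contains
$$\sum_j\langle Z_{s_j}(s_{j+1},\cdot)-1,h\rangle=\sum_j\int_{s_j}^{s_{j+1}}\!\!\int(p_{s_{j+1}-u}h)(z)Z_{s_j}(u,z)\,W(du,dz).$$
We have $\|Z_s(u,z)-1\|_r\leq C_r(u-s)^{1/4}$ for $u-s\leq1$. By Burkholder's inequality the sum converges in every $L^r$ to $\int_s^t\!\int h\,dW$ as the mesh tends to zero. Hence $\mathcal P$ contains all polynomials in these Gaussian variables, and these are dense in $L^4(\sigma(W))$.

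The rest is a classical argument (cf.\ \cite{BeC,Fu}). Let $X=(X_1,\ldots,X_n)$ consist of values of $\cZ$, and let $X'$ be the corresponding values of the other family. For non-real $z_1,\ldots,z_n$ put $\varphi(x)=\prod_j(x_j-z_j)^{-1}$. Choose polynomials $Q_m$ in values of $\cZ$ with $Q_m\to\varphi(X)$ in $L^4$, and let $Q_m'$ be the same polynomials in the other family. The polynomials $Q_m/\varphi(X)-1$ tend to zero in $L^2$. Since the moments agree, so do $Q_m'/\varphi(X')-1$. As $\varphi$ is bounded, $Q_m'\to\varphi(X')$ in $L^2$. Thus
$$E\varphi(X')=\lim_mEQ_m'=\lim_mEQ_m=E\varphi(X).$$
So $X$ and $X'$ have the same Stieltjes transform, and hence the same law.
\end{proof}

\end{document}
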